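# The Poisson formula for harmonic vectors without martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a representation of a locally compact group $G$ in a dual Banach space $E$, adjoint to a strongly continuous isometric representation, and let $\mu$ be a probability measure on $G$. For second countable $G$ and separable predual, Jaworski and Neufang identified the solutions of $\pi(\mu)x=x$, isometrically and weak* homeomorphically, with the equivariant $E$-valued functions on the boundary of the random walk of law $\mu$. We derive their theorem from Fubini's theorem and an elementary lemma on extending invariant functionals. The proof uses neither martingale convergence nor the scalar Poisson formula. It also yields a version of the theorem without countability assumptions.

## 1. Introduction

A theorem of Choquet and Deny [4] describes the bounded continuous solutions of
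$$h(g)=\int_G h(gt)\,\mu(dt)\tag{1.1}$$
on a locally compact abelian group $G$: they are the functions having every point of the support of the probability measure $\mu$ as a period. Other groups can carry many more solutions. The Poisson formula accounts for all of them by identifying the space $\mathcal H_\mu\subseteq L^\infty(G)$ of solutions with the algebra $L^\infty_i(\mu)$ of shift invariant functions on the paths of the random walk of law $\mu$.

Jaworski and Neufang [10] studied the vector equation
$$x=\int_G\pi(t)x\,\mu(dt)\tag{1.2}$$
in a dual Banach space $E$. Their main result [10, Theorem 6.6; the statement is labelled 6.5 in the arXiv version] concerns the space $L_{\mu\pi}$ of shift invariant, $G$-equivariant, $E$-valued functions on the paths. It says that integration over the paths issuing from the identity maps $L_{\mu\pi}$ isometrically and weak* homeomorphically onto the space $\mathcal H_{\mu\pi}$ of solutions of (1.2). For $E=B(L^2(G))$ this exhibits $\mathcal H_{\mu\pi}$ as a crossed product, as Izumi [8] had shown for countable groups.

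The proof in [10] starts from the scalar Poisson formula and extends it to vector valued harmonic functions by martingale and submartingale convergence. It then selects strictly equivariant representatives by a theorem of Zimmer [16, Proposition B.5], and compares two families of null sets. Weak* continuity is obtained from an approximate identity and the Krein–Šmulian theorem.

A short proof of the crossed product case, valid for all locally compact quantum groups, was found by Kalantar, Neufang and Ruan [11]; see also [1, 2]. It is specific to operator algebras, and its boundary is $\mathcal H_\mu$ with the Choi–Effros product, so the scalar Poisson formula is still needed to reach the paths. For stationary points of compact convex $G$-spaces, the counterpart of the theorem is Furstenberg's boundary map ([7], [3, Theorem 2.16]), which also rests on martingale convergence.

Our proof takes place in the predual $E_*$. On the integrable $E_*$-valued functions of the increments of the walk there is a contraction $T$ which integrates out the first increment. The solutions of (1.2) are the $T$-invariant functionals on the constant functions. The elements of $L_{\mu\pi}$ are the $T$-invariant functionals on all functions. Since $T^n$ turns a function of $n$ increments into a constant, each functional of the first kind extends in exactly one way to a functional of the second kind. This one observation gives bijectivity, isometry and weak* continuity.

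The closest precedent for this step is Arveson's observation that the fixed points of a normal unital completely positive map lift uniquely to its minimal dilation; see [9, Theorem 5.1] and [12]. Lemma 3.1 below is a Banach space analogue, stated on the predual. The operator $T$ is the familiar transfer operator of the Bernoulli shift, twisted by $\pi$. In the scalar case a functional analytic construction of the boundary is due to Willis [15], and the possibility of a functional analytic treatment of (1.2) was raised in [10, end of Section 3].

Section 2 contains the definitions, and Sections 3 and 4 contain the whole proof. Section 5 recovers the accompanying results on convergence, products and projections. Section 6 removes the countability assumptions.

## 2. Random walks and vector valued functions

**Until Section 6, $G$ is a second countable locally compact group and $E$ is the dual of a separable Banach space $E_*$.**

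Let $\pi_*$ be a strongly continuous representation of $G$ by isometries in $E_*$, and put $\pi(g)=\pi_*(g^{-1})^*$. Let $\mu$ be any Borel probability measure on $G$. Write $\pi(\mu)x$ for the right side of (1.2), and
$$\mathcal H_{\mu\pi}=\{x\in E\,;\ \pi(\mu)x=x\}.$$
Integrals in $E$ are weak* integrals, and integrals in $E_*$ are Bochner integrals.

An $E$-valued function $f$ is *measurable* if $\langle a,f\rangle$ is measurable for each $a\in E_*$. By separability, $\|f\|$ is then measurable, and so is $\langle u,f\rangle$ for each measurable $E_*$-valued $u$. In particular, $\pi(\gamma)f$ is measurable for each measurable $G$-valued $\gamma$. On a probability space $\Omega$, the classes of bounded measurable $E$-valued functions form the dual $L^\infty(\Omega,E)$ of $L^1(\Omega,E_*)$, the pairing being the integral of the pointwise pairing [6, VI.8].

We describe a path $\omega=(\omega_n)_{n\ge0}$ of the random walk by its starting point $g$ and its increments $y=(y_1,y_2,\dots)$, so that $\omega_n=gy_1\cdots y_n$. Let $Y=\prod_{n\ge1}G$, let $P=\mu\times\mu\times\cdots$, and let $Sy=(y_2,y_3,\dots)$. The path space is then $G^\infty=G\times Y$. The action of $G$, the Markov shift, and the law of the walk with initial distribution $\nu$ are
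$$h(g,y)=(hg,y),\qquad \vartheta(g,y)=(gy_1,Sy),\qquad Q_\nu=\nu\times P.$$
Put $Q_g=Q_{\delta_g}$, and fix a probability measure $\beta$ equivalent to the left Haar measure $\lambda$. Unless another measure is named, "a.e." refers to $P$ on $Y$ and to $Q_\beta$ on $G^\infty$. Since $\vartheta Q_\beta=Q_{\beta*\mu}\ll Q_\beta$, composition with $\vartheta$ preserves equality a.e.

The *boundary* is $G^\infty$ with the $\sigma$-algebra $\mathcal B^{(i)}$ of Borel sets $A$ satisfying $\vartheta^{-1}A=A$. A measurable function $f$ is $\mathcal B^{(i)}$-measurable exactly when $f\circ\vartheta=f$ everywhere. As in [10], we set
$$L^\infty_i(\mu,E)=L^\infty(G^\infty,\mathcal B^{(i)},Q_\beta,E),\qquad L_i^\infty(\mu)=L_i^\infty(\mu,\mathbb C),$$
$$L_{\mu\pi}=\{f\in L^\infty_i(\mu,E)\,;\ \text{for each }h\in G,\ f(h\omega)=\pi(h)f(\omega)\text{ a.e.}\}.$$
The weak* topology on these spaces is defined by the $\mathcal B^{(i)}$-measurable $w\in L^1(G^\infty,Q_\beta,E_*)$. Allowing all Borel $w$ gives the same functionals, because $w$ may be replaced by its conditional expectation on $\mathcal B^{(i)}$ [5, V.1].

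The measure $Q_e$ may be singular with respect to $Q_\beta$, even on $\mathcal B^{(i)}$. The Poisson integral must therefore be computed on special representatives. Let $\mathbb B_{i\pi}$ be the space of bounded $\mathcal B^{(i)}$-measurable functions $f:G^\infty\to E$ with $f(h\omega)=\pi(h)f(\omega)$ for *all* $h$ and $\omega$.

## 3. Invariant functionals

A bounded linear functional $\phi$ is *$T$-invariant* if $\phi\circ T=\phi$.

**Lemma 3.1.** *Let $T$ be a linear contraction of a Banach space $X$, and let $X_0$ be a closed subspace with $TX_0\subseteq X_0$. Suppose that*
$$D=\{u\in X\,;\ T^nu\in X_0\text{ for some }n\ge 0\}$$
*is dense in $X$. Then restriction is an isometric weak\* homeomorphism of the $T$-invariant functionals on $X$ onto the $T$-invariant functionals on $X_0$.*

*Proof.* The set $D$ is a linear subspace and $TD\subseteq D$. Let $x\in X_0^*$ be invariant. An invariant extension $\phi$ of $x$ must satisfy
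$$\langle u,\phi\rangle=\langle T^nu,x\rangle\qquad\text{whenever }T^nu\in X_0.\tag{3.1}$$
By invariance of $x$, the right side does not depend on $n$. It is linear in $u\in D$, is bounded in modulus by $\|u\|\|x\|$, and does not change when $u$ is replaced by $Tu$. As $D$ is dense, $x$ has exactly one invariant extension $\phi$, and $\|\phi\|=\|x\|$.

Restriction is weak* continuous. For the inverse, fix $u\in X$ and write $u=\sum_k u_k$ with $u_k\in D$ and $\sum_k\|u_k\|<\infty$. Choose $n_k$ with $T^{n_k}u_k\in X_0$, and put $a=\sum_kT^{n_k}u_k\in X_0$. By (3.1), $\langle u,\phi\rangle=\langle a,x\rangle$ for every invariant $x$, and this is weak* continuous in $x$. $\square$

For a bounded measurable function $\phi:Y\to E$, put
$$(U\phi)(y)=\pi(y_1)\phi(Sy).$$
Since $S$ preserves $P$, the operator $U$ also acts on $L^\infty(Y,E)$. Let $F$ be its space of fixed points there.

**Proposition 3.2.** *The map $\phi\mapsto\int_Y\phi\,dP$ is an isometric weak\* homeomorphism of $F$ onto $\mathcal H_{\mu\pi}$.*

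*Proof.* Let $X=L^1(Y,E_*)$, and let $X_0=E_*$ be the subspace of constant functions. Define
$$(Tu)(y_1,y_2,\dots)=\int_G\pi_*(t^{-1})\,u(t,y_1,y_2,\dots)\,\mu(dt).$$
By Fubini's theorem, $T$ is a contraction of $X$ and $T^*=U$. Also $TX_0\subseteq X_0$, and the adjoint of $T|_{X_0}$ is $\pi(\mu)$. Thus the invariant functionals on $X$ form $F$, those on $X_0$ form $\mathcal H_{\mu\pi}$, and the restriction of $\phi$ to $X_0$ is $\int\phi\,dP$.

If $u$ depends only on the first $n\geq 1$ coordinates, then $Tu$ depends only on the first $n-1$, and so $T^nu\in X_0$. Such functions are dense in $X$, so Lemma 3.1 applies. $\square$

## 4. The Poisson formula

It remains to restore the starting point of the walk. For a bounded measurable function $\phi:Y\to E$, put
$$(V\phi)(g,y)=\pi(g)\phi(y).$$
The function $V\phi$ is equivariant at every point, and
$$\|(V\phi)(g,y)\|=\|\phi(y)\|,\qquad (V\phi)\circ\vartheta=VU\phi.\tag{4.1}$$
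In particular, $V$ induces an isometry of $L^\infty(Y,E)$ into $L^\infty(G^\infty,Q_\beta,E)$.

**Lemma 4.1.** *$V$ is an isometric weak\* homeomorphism of $F$ onto $L_{\mu\pi}$, and each element of $L_{\mu\pi}$ has a representative in $\mathbb B_{i\pi}$.*

*Proof.* Suppose that $U\phi=\phi$ a.e. Let $\psi(y)$ be the eventual value of the sequence $(U^n\phi)(y)$ if that sequence is eventually constant, and $0$ otherwise. Then $\psi$ is bounded and measurable, and $\psi=\phi$ a.e. Since
$$(U^{n+1}\phi)(y)=\pi(y_1)(U^n\phi)(Sy),$$
the sequence is eventually constant at $y$ if and only if it is so at $Sy$, and in both cases $\psi(y)=\pi(y_1)\psi(Sy)$. By (4.1), $V\psi\in\mathbb B_{i\pi}$. So each element of $VF$ has a representative in $\mathbb B_{i\pi}$, and $VF\subseteq L_{\mu\pi}$.

Conversely, let $f$ be a bounded $\mathcal B^{(i)}$-measurable representative of an element of $L_{\mu\pi}$. By Fubini's theorem, $f(hg,y)=\pi(h)f(g,y)$ for $(\beta\times\beta\times P)$-almost all $(h,g,y)$. Fix a value $g=g_0$ for which this holds for almost all $(h,y)$, and put $\phi(y)=\pi(g_0^{-1})f(g_0,y)$. Then $f(hg_0,y)=(V\phi)(hg_0,y)$ a.e. Right translations preserve Haar null sets, so $f=V\phi$ a.e. Hence
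$$VU\phi=(V\phi)\circ\vartheta=f\circ\vartheta=f=V\phi\quad\text{a.e.},$$
and $\phi\in F$.

Finally, for $w\in L^1(G^\infty,Q_\beta,E_*)$, Fubini's theorem gives
$$\langle w,V\phi\rangle=\langle Ww,\phi\rangle,\qquad\text{where}\quad (Ww)(y)=\int_G\pi_*(g^{-1})w(g,y)\,\beta(dg).$$
Every $u\in L^1(Y,E_*)$ has the form $Ww$: take $w(g,y)=\pi_*(g)u(y)$. Thus $V$ matches the functionals defining the weak* topology of $L_{\mu\pi}$ with those defining the weak* topology of $F$. $\square$

**Theorem 4.2** (Jaworski and Neufang). *Each element of $L_{\mu\pi}$ has a representative $f\in\mathbb B_{i\pi}$. The vector*
$$R_\pi[f]=\int_{G^\infty}f(\omega)\,Q_e(d\omega)$$
*does not depend on the choice of such a representative, and $R_\pi$ is a linear isometric weak\* homeomorphism of $L_{\mu\pi}$ onto $\mathcal H_{\mu\pi}$.*

*Proof.* Representatives exist by Lemma 4.1. If $f\in\mathbb B_{i\pi}$, then $f=V\phi$ with $\phi=f(e,\cdot)$, and $\int f\,dQ_e=\int\phi\,dP$. So $R_\pi$ is $V^{-1}$ followed by the map of Proposition 3.2. $\square$

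**Remark 4.3.** Correcting a function along the orbits of the shift, as in the first paragraph of the proof of Lemma 4.1, is a standard device and is also used in [10, Lemma 6.4]. No selection theorem is needed for the action of $G$, because $\{e\}\times Y$ meets each orbit exactly once.

## 5. Convergence, products and projections

Nothing in this section is needed for Theorem 4.2. The statements are from [10]. The convergence on which the original proof was built now appears as a consequence of the Poisson formula.

We use Lévy's theorem [5, V.2]: if $v$ is an integrable function on $Y$ with values in a separable Hilbert space, then $\mathbb E(v\mid y_1,\dots,y_n)\to v$ in norm a.e.

**Corollary 5.1.** *Let $f\in\mathbb B_{i\pi}$ and $x=R_\pi[f]$. For every $g\in G$, $\pi(\omega_n)x\to f(\omega)$ weak\* for $Q_g$-almost all $\omega$.*

*Proof.* Let $\phi=f(e,\cdot)$, and regard $x$ as a constant function on $Y$. If $u$ depends only on $y_1,\dots,y_n$, then (3.1) gives $\langle u,\phi\rangle=\langle u,U^nx\rangle$. Hence, for $a\in E_*$,
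$$\mathbb E\bigl(\langle a,\phi\rangle\mid y_1,\dots,y_n\bigr)=\langle a,\pi(y_1\cdots y_n)x\rangle.\tag{5.1}$$
Apply Lévy's theorem for $a$ in a countable dense set. By boundedness, $\pi(y_1\cdots y_n)x\to\phi(y)$ weak* a.e. Now apply $\pi(g)$. $\square$

Suppose that $E$ is a $W^*$-algebra and each $\pi(g)$ is an automorphism. Then $L^\infty_i(\mu,E)=L^\infty_i(\mu)\,\bar\otimes\,E$ [13, Theorem 1.22.13]. By definition, $L_{\mu\pi}$ is the fixed point algebra of $\pi_l\otimes\pi$, where $\pi_l$ is the action of $G$ on $L^\infty_i(\mu)$ by left translations. So $R_\pi$ transfers a $W^*$-algebra product $\diamond$ to $\mathcal H_{\mu\pi}$.

**Corollary 5.2.** *In this situation, $\pi(\mu)^n(x_1x_2)\to x_1\diamond x_2$ in the $\sigma$-strong\* topology for all $x_1,x_2\in\mathcal H_{\mu\pi}$. If $E=B(L^2(G))$ and $\pi=\operatorname{Ad}\rho$, with $\rho$ the right regular representation, then $R_\pi$ is an isomorphism of the crossed product $L^\infty_i(\mu)\rtimes_{\pi_l}G$ onto $(\mathcal H_{\mu\pi},\diamond)$.*

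*Proof.* Realize $E$ as a von Neumann algebra on a separable Hilbert space, and let $\phi_j\in F$ correspond to $x_j$. By (5.1), $(U^nx_j)\xi=\mathbb E(\phi_j\xi\mid y_1,\dots,y_n)$ for each vector $\xi$. Lévy's theorem, applied to a countable dense set of vectors, shows that $U^nx_j\to\phi_j$ strongly a.e. Hence
$$U^n(x_1x_2)=(U^nx_1)(U^nx_2)\to\phi_1\phi_2$$
boundedly and strongly a.e. Integration gives $\pi(\mu)^n(x_1x_2)\to x_1\diamond x_2$ strongly. The same applies to the adjoints, which proves the first assertion.

The second assertion follows from the Digernes–Takesaki theorem [14, Corollary X.1.22]: for a continuous action $\alpha$ of $G$ on a von Neumann algebra $N$, the crossed product $N\rtimes_\alpha G$ is the fixed point algebra of $\alpha\otimes\operatorname{Ad}\rho$ in $N\,\bar\otimes\,B(L^2(G))$. $\square$

**Remark 5.3.** The contractive projection of $E$ onto $\mathcal H_{\mu\pi}$ requires no boundary theory, and we have nothing to add to the argument of [10, Theorem 7.4]. Let $K$ be a cluster point of $A_n=\frac1n\sum_{k=1}^n\pi(\mu)^k$ for pointwise weak* convergence. Then $\|K\|\le1$, and $K$ fixes $\mathcal H_{\mu\pi}$ pointwise. Moreover $\pi(\mu)K=K$, because $\pi(\mu)$ is weak* continuous and $\|\pi(\mu)A_n-A_n\|\le2/n$.

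## 6. The nonseparable case

**In this section $G$ is any locally compact group, $\mu$ is a regular probability measure, and $E_*$ is any Banach space.**

We now define the boundary spaces by duality, which avoids all questions of pointwise representatives. View $L^1(G)$ as an ideal in the measure algebra $M(G)$. For $\sigma\in M(G)$, put $\tilde\sigma(A)=\sigma(A^{-1})$ and $\pi_*(\sigma)a=\int\pi_*(g)a\,\sigma(dg)$. With $\hat\otimes$ denoting the projective tensor product, let
$$X=L^1(P)\,\hat\otimes\,E_*,\qquad Z=L^1(G)\,\hat\otimes\,X=L^1(G,X).$$
Splitting off the first increment identifies $L^1(P)$ with $L^1(\mu)\,\hat\otimes\,L^1(P)$. In these terms, define contractions $\tau$ of $L^1(G)\,\hat\otimes\,L^1(P)$ and $T$ of $X$ by
$$\tau(\varphi\otimes s\otimes v)=(\varphi*s\mu)\otimes v,\qquad T(s\otimes v\otimes a)=v\otimes\pi_*(\widetilde{s\mu})a.$$
Let $\pi_*$ act on $X$ through the factor $E_*$, and let $G$ act on $Z$ by $(hw)(g)=\pi_*(h)w(h^{-1}g)$.

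Define $L^\infty_i(\mu)$ as the space of $\tau$-invariant functionals. Lemma 3.1 applies to $\tau$ and the subspace $L^1(G)\otimes1$, on which $\tau$ acts by $\varphi\mapsto\varphi*\mu$. This gives $L^\infty_i(\mu)\cong\mathcal H_\mu$, the scalar Poisson formula.

Define $L_{\mu\pi}\subseteq Z^*$ as the space of functionals invariant under both $\tau\otimes1$ and $G$. Equivalently, it consists of the bounded equivariant operators from $E_*$ to $L^\infty_i(\mu)$.

Under the assumptions of Section 2, these are the spaces already defined. Indeed, $(\tau\otimes1)^*f=f\circ\vartheta$, and if $f\circ\vartheta=f$ a.e., then the eventual value of $f\circ\vartheta^n$, taken to be $0$ where there is none, is a $\mathcal B^{(i)}$-measurable representative of $f$.

**Theorem 6.1.** *Let $\varphi_0\in L^1(G)$ be a probability density. For $a\in E_*$, define $w_a\in Z$ by $w_a(g)=\varphi_0(g)\,(1\otimes\pi_*(g)a)$. Then the formula*
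$$\langle a,R_\pi f\rangle=\langle w_a,f\rangle$$
*defines an isometric weak\* homeomorphism $R_\pi$ of $L_{\mu\pi}$ onto $\mathcal H_{\mu\pi}$, which does not depend on $\varphi_0$.*

*Proof.* Define $W:Z\to X$ by $Ww=\int\pi_*(g^{-1})w(g)\,\lambda(dg)$. It is a contraction with the contractive right inverse $u\mapsto\varphi_0(\cdot)\pi_*(\cdot)u$. So $W^*$ is an isometric weak* homeomorphism onto its range.

This range consists of the $G$-invariant functionals. To see this, apply the surjective isometry $w\mapsto\pi_*(\cdot)^{-1}w(\cdot)$ of $Z$. It turns the action of $G$ into left translation, and $W$ into integration over $G$. If $f\in Z^*$ is translation invariant and $u\in X$, then $\varphi\mapsto\langle\varphi\otimes u,f\rangle$ is a multiple of the Haar integral, by uniqueness of the latter. Thus
$$\langle\varphi\otimes u,f\rangle=\Bigl(\int\varphi\,d\lambda\Bigr)\langle\varphi_0\otimes u,f\rangle,$$
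and $f$ factors through integration over $G$. Conversely, every functional that factors in this way is translation invariant.

Next, $W(\varphi\otimes v\otimes a)=v\otimes\pi_*(\tilde\varphi)a$ and $\widetilde{\varphi*\sigma}=\tilde\sigma*\tilde\varphi$. Hence $W(\tau\otimes1)=TW$. Since $W^*$ is injective, it maps the $T$-invariant functionals on $X$ exactly onto $L_{\mu\pi}$.

Finally, the tensors $s_1\otimes\dots\otimes s_n\otimes1\otimes a$ span a dense subspace of $X$, and $T^n$ sends such a tensor into $1\otimes E_*$. The restriction of $T$ to $1\otimes E_*$ has adjoint $\pi(\mu)$. By Lemma 3.1, restriction to $1\otimes E_*$ maps the $T$-invariant functionals isometrically and weak* homeomorphically onto $\mathcal H_{\mu\pi}$. As $Ww_a=1\otimes a$, the map $R_\pi$ is $(W^*)^{-1}$ followed by this restriction. $\square$
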